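\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\Mk}{\mathcal{M}_k}
\newcommand{\Bk}{\mathcal{B}(\mathcal{M}_k)}

\begin{document}
\title[Bohr sets beyond the diagonal complete Pick property]{Bohr sets for multiplier algebras beyond the diagonal complete Pick property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brevig, Seip, and Zlotnikov proved that the multiplier algebra of an admissible space with the diagonal complete Pick property has Bohr set $\{x : k(x,x)\leq 9/8\}$. We show that Bohr's inequality holds on this set without any Pick property, provided that expansions can be multiplied term by term, and that two-point interpolation suffices for the opposite inclusion. For spaces of power series and of Dirichlet series, we characterize when the two sets coincide. We also determine the Bohr set for every admissible complete Pick space, diagonal or not, and we extend Bombieri's majorant formula in a range that is optimal for the Drury--Arveson space.
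\end{abstract}

\maketitle

\section{Introduction}
Bohr's theorem \cite{Bohr} says that $\sum_{j\geq0}|a_j|r^j\leq\|\varphi\|_{H^\infty}$ for all $\varphi(z)=\sum_{j\geq0}a_jz^j$ in $H^\infty$ exactly when $r\leq1/3$. Brevig, Seip, and Zlotnikov \cite{BSZ} recently extended this to the multiplier algebras of a large class of complete Pick spaces. Our aim is to find out how much of the complete Pick property their theorem needs. We work in their setting.

\begin{definition}
A Hilbert space $\Hk$ of functions on a set $X$, with reproducing kernel $k$, is \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(i)] It has an orthogonal basis $\{e_\lambda\}_{\lambda\in\Lambda}$, indexed by a countable abelian semigroup with identity $0$, such that $e_0\equiv1$ and $e_\lambda e_\mu=e_{\lambda+\mu}$.
\item[(ii)] We have $k(\cdot,x_0)\equiv1$ for some $x_0$ in $X$.
\end{enumerate}
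\end{definition}

We write $k_y=k(\cdot,y)$, $b_\lambda=\|e_\lambda\|^{-2}$, and $f=\sum_\lambda\widehat f(\lambda)e_\lambda$, where an unmarked norm of a function is that of $\Hk$. Then $\widehat{k_y}(\lambda)=b_\lambda\overline{e_\lambda(y)}$. In particular, $b_0=1$, $e_\lambda(x_0)=0$ for $\lambda\neq0$, and $\widehat f(0)=f(x_0)$. The majorant
\[Mf(x)\coloneqq\sum_{\lambda\in\Lambda}|\widehat f(\lambda)e_\lambda(x)|\]
is at most $\|f\|\sqrt{k(x,x)}$. Let $\Mk$ be the multiplier algebra of $\Hk$, and call $\varphi$ \emph{contractive} if $\|\varphi\|_{\Mk}\leq1$. We set
\[m_k(x)\coloneqq\sup_{\|\varphi\|_{\Mk}\leq1}M\varphi(x)\qquad\text{and}\qquad r(x)\coloneqq\sqrt{1-\frac1{k(x,x)}}.\]
The \emph{Bohr set} is $\Bk\coloneqq\{x\in X: m_k(x)=1\}$. Note that $k(x,x)\leq9/8$ is the same as $r(x)\leq1/3$.

An admissible space is a \emph{complete Pick space} if $k$ has no zeros and $\kappa\coloneqq1-1/k$ is positive semi-definite; see \cite{AM} for the equivalence with matrix-valued Pick interpolation. It has the \emph{diagonal complete Pick property} if, in addition, $k\not\equiv1$ and $\kappa(x,y)=\sum_{\lambda\neq0}c_\lambda e_\lambda(x)\overline{e_\lambda(y)}$ with $c_\lambda\geq0$.

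\begin{theoremA}[{\cite[Theorem~1]{BSZ}}]
An admissible space with the diagonal complete Pick property satisfies
\begin{equation}\label{eq:bohrset}
\Bk=\left\{x\in X: k(x,x)\leq\frac98\right\}.
\end{equation}
\end{theoremA}

The proof of the inclusion $\supseteq$ in \cite{BSZ} lifts multipliers to the Drury--Arveson space $H^2_d$, where the inclusion goes back to Paulsen, Popescu, and Singh \cite{PPS} for $d<\infty$. The complete Pick property provides the lifting, and the diagonal property is used to compare majorants. We replace both by two conditions on a single point.

\begin{definition}
Let $\Hk$ be admissible. A point $x$ is \emph{regular} if
\begin{equation}\label{eq:product}
\widehat{\varphi e_\mu}(\nu)=\sum_{\lambda\,:\,\lambda+\mu=\nu}\widehat\varphi(\lambda),\qquad \varphi\in\Mk,\quad\nu\in\Lambda,
\end{equation}
for every $\mu$ with $e_\mu(x)\neq0$. The space is \emph{regular} if all points are. A point $x$ is a \emph{Pick point} if some contractive multiplier $\psi$ satisfies $\psi(x_0)=0$ and $\psi(x)=r(x)$.
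\end{definition}

Regularity only asks that multiplying the expansion of $\varphi$ term by term by $e_\mu$ produce the expansion of $\varphi e_\mu$. It is automatic for power series on an open set, for Dirichlet series on a half-plane, and under the hypothesis of Theorem~A (Lemma~\ref{lem:regular}). The Pick matrix of the data $x_0\mapsto0$, $x\mapsto r(x)$ has all entries equal to $1$. Hence every point is a Pick point if $\Hk$ has the scalar two-point Pick property, and in particular if it is a complete Pick space. The following result therefore contains Theorem~A.

\begin{theorem}\label{thm:main}
Let $\Hk$ be an admissible space on $X$ and let $x$ be in $X$.
\begin{enumerate}
\item[(a)] If $x$ is regular and $k(x,x)\leq9/8$, then $x$ is in $\Bk$.
\item[(b)] If $x$ is a Pick point and $k(x,x)>9/8$, then $x$ is not in $\Bk$.
\end{enumerate}
In particular, \eqref{eq:bohrset} holds for every regular space with the two-point Pick property.
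\end{theorem}

Part (a) is the substantial assertion. It involves no interpolation property at all, and Theorem~A shows that its constant is best possible. Our next three results show that the hypotheses of Theorem~\ref{thm:main} are the natural ones. First, they lead to a description of the Bohr set of a complete Pick space with no further assumption.

\begin{theorem}\label{thm:cnp}
Let $\Hk$ be an admissible complete Pick space. Then $x$ is in $\Bk$ if and only if $k(x,x)\leq9/8$ and every $e_\lambda$ with $e_\lambda(x)\neq0$ is a multiplier.
\end{theorem}

Thus regularity is necessary for Bohr's inequality in a complete Pick space. The second condition in Theorem~\ref{thm:cnp} can fail at every point other than $x_0$.

\begin{theorem}\label{thm:counter}
There is an admissible complete Pick space with $\Bk=\{x_0\}$ and $\inf_{x\neq x_0}k(x,x)=1$.
\end{theorem}

Consequently, one cannot delete the word ``diagonal'' from Theorem~A or the word ``regular'' from Theorem~\ref{thm:main}(a).

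We turn to the necessity of the Pick condition. Let us call $\Hk$ \emph{classical} if it is of one of the following two types.
\begin{itemize}
\item $X$ is a complete Reinhardt domain in $\mathbb C^d$, $x_0=0$, and $k(z,w)=\sum_\gamma b_\gamma z^\gamma\overline{w^\gamma}$, where $b_0=1$ and $b_\gamma>0$ for all multi-indices $\gamma$.
\item $k(s,w)=\sum_{n\in\mathcal N}b_nn^{-s-\overline w}$, where $\mathcal N\neq\{1\}$ is a multiplicative semigroup of positive integers containing $1$, $b_1=1$, and $b_n>0$. Here $X$ is the open half-plane of convergence together with $x_0=+\infty$.
\end{itemize}
These include the spaces of power series and of Dirichlet series in \cite{BSZ}.

\begin{theorem}\label{thm:classical}
If $\Hk$ is classical, then $\Bk$ contains $\{x: k(x,x)\leq9/8\}$. The two sets are equal if and only if every $x$ with $k(x,x)=9/8$ is a Pick point.
\end{theorem}

This criterion is explicit, since a point $x$ with $k(x,x)=9/8$ is a Pick point precisely when $3(1-1/k_x)$ is a contractive multiplier (Lemma~\ref{lem:pick}). Already in the unit disc, it is strictly weaker than the complete Pick property.

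\begin{example}\label{ex:nonpick}
Consider the kernel $k=1/(1-\kappa)$ on $\mathbb D$, where
\[\kappa(z,w)=\frac{8t+9t^2-t^3}{16},\qquad t=z\overline w.\]
The negative coefficient shows that $\kappa$ is not positive semi-definite. We verify in Section~\ref{sec:equality} that $\Hk$ is classical and that every point is a Pick point. The Bohr set is therefore the closed disc of radius $\varrho=0.4297\ldots$, where $\kappa(\varrho,\varrho)=1/9$.
\end{example}

Our method also computes $m_k$ outside the Bohr set. Put
\[\Omega(r,a)\coloneqq a+\frac{(1-a^2)r}{1-ar}\qquad\text{and}\qquad\Omega(r)\coloneqq\max_{0\leq a\leq1}\Omega(r,a).\]
For $0\leq a<1$, we have $\Omega(r,a)\leq1$ if and only if $(1+2a)r\leq1$. Hence $\Omega(r)=1$ for $r\leq1/3$. For $1/3<r<1$, calculus gives
\begin{equation}\label{eq:astar}
\Omega(r)=\frac{3-\sqrt{8(1-r^2)}}r>1,\qquad\text{attained at}\quad a_*=\frac{1-\sqrt{(1-r^2)/2}}r.
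\end{equation}
For $H^\infty$, the inequalities in the next theorem are due to Bombieri \cite{Bombieri}.

\begin{theorem}\label{thm:bombieri}
Let $x$ be a regular point of an admissible space and set $r=r(x)$.
\begin{enumerate}
\item[(a)] If $\varphi$ is contractive and $a=|\varphi(x_0)|\geq r$, then $M\varphi(x)\leq\Omega(r,a)$.
\item[(b)] If $r\leq1/\sqrt2$, then $m_k(x)\leq\Omega(r)$, with equality if $x$ is a Pick point.
\item[(c)] Suppose that $\Hk$ is regular, $\Lambda$ is cancellative, and $1/3<r\leq1/\sqrt2$. If $m_k(x)=\Omega(r)$, then $x$ is a Pick point.
\end{enumerate}
\end{theorem}

The ranges in (a) and (b) cannot be enlarged, even under the hypothesis of Theorem~A. Recall that $H^2_d$ has the kernel $1/(1-\langle z,w\rangle)$ on the unit ball $\mathbb B_d$, so that $r(x)=\|x\|_{\ell^2}$.

\begin{theorem}\label{thm:da}
Let $\Hk=H^2_d$ with $2\leq d\leq\infty$. Suppose that $x$ in $\mathbb B_d$ has at least two nonzero coordinates, and set $r=\|x\|_{\ell^2}$. For every $0<a<r$, there is a contractive multiplier $\varphi$ with $\varphi(0)=a$ and $M\varphi(x)>\Omega(r,a)$. Consequently, $m_k(x)=\Omega(r)$ if and only if $r\leq1/\sqrt2$.
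\end{theorem}

This is a phenomenon of several variables: in $H^\infty$, the bound in (a) holds for all $a$ when $r\leq1/3$ (see \cite{Brevig}). We do not determine $m_k(x)$ when $r(x)>1/\sqrt2$, nor the Bohr set of a classical space that fails the criterion of Theorem~\ref{thm:classical}.

\subsection*{Organization}
Section~\ref{sec:compression} contains the basic estimate, which gives Theorem~\ref{thm:main} and parts (a) and (b) of Theorem~\ref{thm:bombieri}. Its case of equality is studied in Section~\ref{sec:equality}, where we obtain part (c), Theorem~\ref{thm:classical}, and Example~\ref{ex:nonpick}. Theorems~\ref{thm:cnp} and~\ref{thm:counter} are proved in Section~\ref{sec:cnp}, and Theorem~\ref{thm:da} in Section~\ref{sec:da}.

\section{A two-dimensional compression}\label{sec:compression}
Let $T_\varphi$ denote multiplication by $\varphi$. In the classical setting, one may compress $T_\varphi$ to the span of $1$ and $z^n$ in $H^2$. The resulting triangular matrix is a contraction, and this gives Wiener's inequality $|a_n|\leq1-|a_0|^2$; compare \cite{PPS}. One then sums over $n$. A general admissible space has no useful notion of degree, so we will use a single compression that sees the whole majorant at once. The two diagonal entries are then different, but their difference is controlled by the majorant itself.

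We write $K\succeq0$ when the kernel $K$ is positive semi-definite, and $f\overline f$ for the kernel $f(x)\overline{f(y)}$. We use freely that products of positive semi-definite kernels are positive semi-definite, and that $\varphi$ is contractive if and only if $(1-\varphi\overline\varphi)k\succeq0$ (see \cite{AM}). Let $\mathcal S$ be the set of contractive multipliers vanishing at $x_0$. By von Neumann's inequality, for $0\leq a<1$ the formula
\begin{equation}\label{eq:mobius}
\varphi=\frac{a-\psi}{1-a\psi}=a-(1-a^2)\frac{\psi}{1-a\psi}
\end{equation}
is a bijection between the $\psi$ in $\mathcal S$ and the contractive $\varphi$ with $\varphi(x_0)=a$. Since $\|\varphi\|\leq\|\varphi\|_{\Mk}$, a contractive $\varphi$ with $|\varphi(x_0)|=1$ is constant.

We begin by recording when the two pointwise conditions hold. The sum in \eqref{eq:product} always converges absolutely, as one sees by evaluating $M\varphi$ at a point where $e_\nu$ does not vanish.

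\begin{lemma}\label{lem:regular}
Let $\Hk$ be admissible.
\begin{enumerate}
\item[(a)] If $e_\mu$ is a multiplier, then \eqref{eq:product} holds for this $\mu$.
\item[(b)] Classical spaces are regular.
\item[(c)] If $\Hk$ has the diagonal complete Pick property, then every $e_\mu$ is a multiplier, so $\Hk$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $\varphi e_\mu=\sum_\lambda\widehat\varphi(\lambda)e_{\lambda+\mu}$ converges absolutely at each point. In case (a) it also converges in norm. In case (b) the coefficients of an absolutely convergent expansion are unique. Either fact gives \eqref{eq:product}.

For (c), the identity
\[(1-c_\lambda e_\lambda\overline{e_\lambda})k=1+(\kappa-c_\lambda e_\lambda\overline{e_\lambda})k\succeq0\]
shows that $e_\lambda$ is a multiplier when $c_\lambda>0$. Let $\Lambda'$ be the semigroup generated by these $\lambda$ and $0$. Expanding $k=\sum_{j\geq0}\kappa^j$, we get $k=\sum_if_i\overline{f_i}$, where each $f_i$ is a multiple of some $e_\lambda$ with $\lambda$ in $\Lambda'$. Such a family is a Parseval frame for $\Hk$ \cite[Theorem~2.10]{PR}. No basis vector can be orthogonal to all the $f_i$, so $\Lambda'=\Lambda$.
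\end{proof}

The next lemma is known; see for instance \cite[Proposition~3.1]{Hartz}.

\begin{lemma}\label{lem:pick}
A point $x$ with $r(x)>0$ is a Pick point if and only if $k_x$ has no zeros and $\psi_x\coloneqq(1-1/k_x)/r(x)$ is contractive. In a complete Pick space, every $x$ is a Pick point and every $k_x$ is a multiplier.
\end{lemma}

\begin{proof}
We have $\psi_x(x_0)=0$ and $\psi_x(x)=r(x)$, which gives sufficiency. Conversely, let $\psi$ in $\mathcal S$ satisfy $\psi(x)=r(x)$. The kernel $K=(1-\psi\overline\psi)k\succeq0$ equals $1$ on $\{x_0,x\}^2$. Hence $K(\cdot,x)=K(\cdot,x_0)$, which reads $(1-r(x)\psi)k_x=1$. For the last assertion, we may assume that $r(x)>0$. We have
\begin{equation}\label{eq:psix}
(1-\psi_x\overline{\psi_x})k=1+(\kappa-\psi_x\overline{\psi_x})k,
\end{equation}
and $\kappa-\psi_x\overline{\psi_x}\succeq0$ because it is a Schur complement of $\kappa$. Finally, $k_x=(1-r(x)\psi_x)^{-1}$ is in $\Mk$ since $r(x)<1$.
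\end{proof}

We now come to the basic estimate. Fix $x$ with $r=r(x)>0$ and a contractive $\varphi$ with $a=\varphi(x_0)$ in $[0,1)$. Put $F=\{\lambda\neq0: e_\lambda(x)\neq0\}$. If $\mu\neq0$, then $e_{\lambda+\mu}(x_0)=0$ and so $\lambda+\mu\neq0$. Thus $F$ is closed under addition. For $\lambda$ in $F$, set
\[p_\lambda=|\widehat\varphi(\lambda)e_\lambda(x)|,\qquad q_\lambda=b_\lambda|e_\lambda(x)|^2,\]
and choose unimodular numbers $\varepsilon_\lambda$ with $\widehat\varphi(\lambda)e_\lambda(x)=\varepsilon_\lambda p_\lambda$. We write
\[G=\sum_{\lambda\in F}p_\lambda=M\varphi(x)-a,\qquad\beta=\sum_{\lambda\in F}q_\lambda=k(x,x)-1=\frac{r^2}{1-r^2}.\]

\begin{lemma}\label{lem:key}
Suppose that $x$ is regular. Then $G^2\leq\beta(1-a^2)$. If $a\geq r$, then
\begin{equation}\label{eq:key}
G\leq\frac{(1-a^2)r}{1-ar}.
\end{equation}
If equality holds in \eqref{eq:key}, then $\varepsilon_{\lambda+\mu}=-\varepsilon_\lambda\varepsilon_\mu$ whenever $\lambda,\mu$ are in $F$ and $p_\lambda>0$.
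\end{lemma}

\begin{proof}
Set $u=\sum_{\mu\in F}\varepsilon_\mu b_\mu\overline{e_\mu(x)}\,e_\mu$. Then $u\perp1$, $\|u\|^2=\beta$, and
\[\langle f,u\rangle=\sum_{\nu\in F}\overline{\varepsilon_\nu}\,\widehat f(\nu)e_\nu(x),\qquad f\in\Hk.\]
In particular, $\langle\varphi,u\rangle=G$. For $\mu$ in $F$, regularity gives
\[\langle\varphi e_\mu,u\rangle=e_\mu(x)\Big(a\,\overline{\varepsilon_\mu}+\sum_{\lambda\in F}\varepsilon_\lambda\overline{\varepsilon_{\lambda+\mu}}\,p_\lambda\Big).\]
Since $T_\varphi$ is bounded, we may sum over $\mu$ to obtain
\begin{equation}\label{eq:zeta}
\zeta\coloneqq\frac{\langle\varphi u,u\rangle}\beta=a+\frac1\beta\sum_{\lambda,\mu\in F}\varepsilon_\lambda\varepsilon_\mu\overline{\varepsilon_{\lambda+\mu}}\,p_\lambda q_\mu.
\end{equation}
Hence $|\zeta-a|\leq G$. Moreover, $\langle\varphi u,1\rangle=\varphi(x_0)u(x_0)=0$. The compression of $T_\varphi$ to the span of the orthonormal vectors $1$ and $u/\sqrt\beta$ therefore has the matrix
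\[C=\begin{pmatrix}a&0\\G/\sqrt\beta&\zeta\end{pmatrix}.\]
As $C$ is a contraction, $\det(I-C^*C)\geq0$. This means that
\begin{equation}\label{eq:det}
G^2\leq\beta(1-a^2)(1-|\zeta|^2),
\end{equation}
and the first assertion follows.

Suppose that $a\geq r$. Then $\beta(1-a^2)\leq a^2$, so $s\coloneqq a-G\geq0$ and $|\zeta|\geq s$. By \eqref{eq:det},
\[G^2\leq\beta(1-a^2)(1-s^2)=\beta\big((1-as)^2-G^2\big).\]
Since $\beta/(1+\beta)=r^2$, this is equivalent to $G\leq r(1-as)=r(1-a^2+aG)$, which is \eqref{eq:key}.

If equality holds, then $|\zeta|=s$. Together with $|\zeta-a|\leq a-s$, this forces $\zeta=a-G$. The double sum in \eqref{eq:zeta} then equals $-G\beta$, so each of its terms equals $-p_\lambda q_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bombieri}(a) and (b)]
The cases $r=0$ and $|\varphi(x_0)|=1$ are trivial, and we may multiply $\varphi$ by a unimodular constant. So (a) is \eqref{eq:key}. If $r\leq1/\sqrt2$, then $a\mapsto a+\sqrt{\beta(1-a^2)}$ is strictly increasing on $[0,r]$. Lemma~\ref{lem:key} thus gives
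\begin{equation}\label{eq:smalla}
M\varphi(x)<2r=\Omega(r,r)\qquad\text{if } |\varphi(x_0)|<r.
\end{equation}
Combined with (a), this shows that $m_k(x)\leq\Omega(r)$.

Now let $x$ be any Pick point, regular or not. Choose $\psi$ in $\mathcal S$ with $\psi(x)=r$ and define $\varphi$ by \eqref{eq:mobius}. The triangle inequality gives
\begin{equation}\label{eq:lower}
M\varphi(x)\geq a+|\varphi(x)-a|=\Omega(r,a).
\end{equation}
Hence $m_k(x)\geq\Omega(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Omega(r)=1$ for $r\leq1/3$ and $\Omega(r)>1$ for $r>1/3$. So (a) follows from Theorem~\ref{thm:bombieri}(b), and (b) follows from \eqref{eq:lower}.
\end{proof}

The test functions in \eqref{eq:lower} are those of \cite{BSZ}. The triangle inequality spares us from computing their expansions.

\section{The case of equality}\label{sec:equality}
For $H^\infty$, the extremal functions in \eqref{eq:key} include the disc automorphisms, whose nonconstant coefficients can all be given the same sign by a rotation. We will show that the relation in Lemma~\ref{lem:key} always produces such a rotation. We first note that extremal functions exist.

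\begin{lemma}\label{lem:compact}
Every sequence of contractive multipliers has a subsequence $(\varphi_n)$ converging pointwise to a contractive multiplier $\varphi$ and satisfying $M\varphi_n(x)\to M\varphi(x)$ for every $x$.
\end{lemma}

\begin{proof}
Choose a subsequence converging weakly in $\Hk$. It converges pointwise and coefficientwise, and $(1-\varphi\overline\varphi)k\succeq0$ in the limit. By the Cauchy--Schwarz inequality, the tails of the series $M\varphi_n(x)$ are small uniformly in $n$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $\Hk$ is regular and $\Lambda$ is cancellative. Let $\varphi$ be contractive with $a=|\varphi(x_0)|$, and let $x$ satisfy $0<r=r(x)\leq a<1$. If $M\varphi(x)=\Omega(r,a)$, then $x$ is a Pick point.
\end{lemma}

\begin{proof}
We assume that $\varphi(x_0)=a$ and use the notation of Lemma~\ref{lem:key}. Since $G>0$, there is $\lambda$ with $p_\lambda>0$. Suppose that $p_\mu=0$ for some $\mu$ in $F$. Then $\mu\neq\lambda$, and $\mu\neq\lambda+\mu$ by cancellation. The choice of $\varepsilon_\mu$ is arbitrary, and changing its sign would destroy the relation $\varepsilon_{\lambda+\mu}=-\varepsilon_\lambda\varepsilon_\mu$. Hence $p_\mu>0$ on all of $F$. It follows that $\chi(\lambda)\coloneqq-\varepsilon_\lambda$ satisfies $\chi(\lambda+\mu)=\chi(\lambda)\chi(\mu)$ on $F$.

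The semigroup $\Lambda$ embeds in an abelian group, and $\chi$ extends to a character of the subgroup $F-F$. Since the circle group is divisible, $\chi$ extends to a character of the whole group.

Define a unitary operator on $\Hk$ by $Ue_\lambda=\overline{\chi(\lambda)}e_\lambda$, and set $\widetilde\varphi=U\varphi$. By \eqref{eq:product}, the identity $UT_\varphi U^*f=\widetilde\varphi f$ holds pointwise for $f=e_\mu$. It then holds for all $f$, by continuity of point evaluations. Thus $\widetilde\varphi$ is contractive, $\widetilde\varphi(x_0)=a$, and $\widetilde\varphi(x)=a-G$. The function $\psi=(a-\widetilde\varphi)/(1-a\widetilde\varphi)$ is in $\mathcal S$, and $\psi(x)=G/(1-a^2+aG)=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bombieri}(c)]
By Lemma~\ref{lem:compact}, some contractive $\varphi$ satisfies $M\varphi(x)=\Omega(r)$. Put $a=|\varphi(x_0)|$. Then $a<1$ because $\Omega(r)>1$, and $a\geq r$ by \eqref{eq:smalla}. Part (a) gives $M\varphi(x)=\Omega(r,a)$, and Lemma~\ref{lem:rigid} applies.
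\end{proof}

On the set $k(x,x)=9/8$ this argument is not enough, since the extremal sequences for Bohr's inequality degenerate to constants. We get around this by reducing to the single value $a=1/2$. The tool is the submultiplicativity of the majorant, which also underlies the proof of Bohr's theorem in \cite{Brevig}. In a regular space, \eqref{eq:product} gives $M(\varphi e_\mu)(y)\leq M\varphi(y)|e_\mu(y)|$. Since $f\mapsto Mf(y)$ is a continuous seminorm on $\Hk$, it follows that
\begin{equation}\label{eq:submult}
M(\varphi f)(y)\leq M\varphi(y)\,Mf(y),\qquad\varphi\in\Mk,\quad f\in\Hk.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Classical spaces are regular and have cancellative $\Lambda$. The inclusion therefore follows from Theorem~\ref{thm:main}(a).

For $y\neq x_0$, set $y_\tau=\tau y$ in the case of power series and $y_\tau=y-\log_2\tau$ in the case of Dirichlet series. Then $y_\tau$ is in $X$ for $0<\tau<1+\delta$, with some $\delta>0$, and $\tau\mapsto k_{y_\tau}$ is norm continuous. The function $\tau\mapsto k(y_\tau,y_\tau)$ is strictly increasing and tends to $1$ as $\tau\to0$. Moreover, $|e_\lambda(y_\tau)|\leq\tau|e_\lambda(y)|$ for $\lambda\neq0$ and $\tau\leq1$.

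Suppose first that every $x$ with $k(x,x)=9/8$ is a Pick point, and let $k(y,y)>9/8$. Choose $\tau<1$ such that $x=y_\tau$ has $r(x)=1/3$. The function in \eqref{eq:lower} satisfies
\[M\varphi(y)-a\geq\frac{M\varphi(x)-a}\tau\geq\frac{1-a^2}{\tau(3-a)}.\]
This exceeds $1-a$ for $a$ close to $1$, so $y$ is not in $\Bk$.

Suppose next that $k(x,x)=9/8$ and that $x$ is not a Pick point. For $\psi$ in $\mathcal S$, write $g_a=\psi/(1-a\psi)$, and set
\[\theta(y)=\sup_{\psi\in\mathcal S}Mg_{1/2}(y).\]
By \eqref{eq:mobius} and \eqref{eq:key}, we have $\theta(x)\leq2/5$. Lemmas~\ref{lem:compact} and~\ref{lem:rigid} show that this inequality is strict. Since $\|g_{1/2}\|\leq2$, the Cauchy--Schwarz inequality gives $|\theta(y)-\theta(x)|\leq2\|k_y-k_x\|$. Taking $y=x_\tau$ with $\tau$ slightly larger than $1$, we can therefore arrange that
\[\frac98<k(y,y)\leq\frac54\qquad\text{and}\qquad\theta(y)\leq\frac25.\]

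We claim that $y$ is in $\Bk$. Let $\varphi$ be as in \eqref{eq:mobius}. If $a\leq1/2$, then $M\varphi(y)\leq a+\sqrt{k(y,y)-1}\leq1$. If $1/2<a<1$, we apply \eqref{eq:submult} to the identity
\[g_a=g_{1/2}+(a-\tfrac12)\,g_a\,g_{1/2}\]
and obtain $Mg_a(y)\leq\frac25+\frac25(a-\frac12)Mg_a(y)$. As $Mg_a(y)$ is finite, this means that $Mg_a(y)\leq1/(3-a)$. Hence $M\varphi(y)\leq\Omega(1/3,a)\leq1$, which proves the claim. Thus \eqref{eq:bohrset} fails.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex:nonpick}]
We have $1-\kappa=(1-t)(1+t/2-t^2/16)$. The coefficients of $k$ therefore satisfy $b_0=1$, $b_1=1/2$, and
\[b_n=1-\frac{b_{n-1}}2+\frac{b_{n-2}}{16},\qquad n\geq2.\]
By induction, $1/2\leq b_n\leq1$. So $\Hk$ is classical and $\|z\|_{\Mk}\leq\sqrt2$.

By rotational symmetry, it suffices to consider $0<x<1$. With $f(z)=xz(x-z)$, Lagrange's identity gives
\begin{multline*}
\kappa(x,x)\kappa(z,w)-\kappa(z,x)\overline{\kappa(w,x)}\\
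=\frac{f(z)\overline{f(w)}}{256}\Big(72-8(x+z)\overline{(x+w)}-9x^2z\overline w\Big).
\end{multline*}
The last factor becomes positive semi-definite when multiplied by $k$, because
\[8\|x+z\|_{\Mk}^2+9\|z\|_{\Mk}^2\leq8(1+\sqrt2)^2+18<72.\]
Hence $(\kappa-\psi_x\overline{\psi_x})k\succeq0$, and $\psi_x$ is contractive by \eqref{eq:psix}.
\end{proof}

\section{Complete Pick spaces}\label{sec:cnp}
In the disc, Bohr's inequality can be read as a bound on the coefficients of functions with positive real part. In a complete Pick space, such functions are supplied by the Sarason functions $V(z)=2\langle f,k_zf\rangle-\|f\|^2$ of Aleman, Hartz, McCarthy, and Richter \cite{AHMR}. We will see that their coefficients record the numerical range of multiplication by $e_\lambda$. The positivity in the next lemma is essentially contained in \cite{AHMR}, and we include a proof for completeness.

\begin{lemma}\label{lem:sarason}
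Let $\Hk$ be an admissible complete Pick space, and let $f=\sum_jc_jk_{y_j}$ be a finite sum with $\|f\|=1$. Then
\[V=2\sum_jc_j\overline{f(y_j)}\,k_{y_j}-1\]
is a multiplier with $V(x_0)=1$ and $T_V+T_V^*\geq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pick}, $V$ is a multiplier and $f_z\coloneqq k_zf$ is in $\Hk$. The reproducing property gives $V(z)=2\langle f,f_z\rangle-1$, so $V(x_0)=1$. Writing $\kappa_z=\kappa(\cdot,z)$, we have $f_z-f=\kappa_zf_z$. Therefore
\[\frac{V(z)+\overline{V(w)}}2=\langle f_w,f_z\rangle-\langle\kappa_wf_w,\kappa_zf_z\rangle.\]
Since $k-\kappa k=1\succeq0$, pointwise multiplication is a contraction from $\mathcal H_\kappa\otimes\Hk$ to $\Hk$, by Aronszajn's theorems on products and inclusions of kernels \cite{Aronszajn}. Applying this to linear combinations of the vectors $\kappa_w\otimes f_w$, we find that
\[D(z,w)\coloneqq\kappa(z,w)\langle f_w,f_z\rangle-\langle\kappa_wf_w,\kappa_zf_z\rangle\]
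is positive semi-definite. As $(1-\kappa)k=1$, we get
\[\frac{V(z)+\overline{V(w)}}2\,k(z,w)=\langle f_w,f_z\rangle+D(z,w)k(z,w)\succeq0.\]
The left-hand side is $\frac12\langle(T_V+T_V^*)k_w,k_z\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cnp}]
Sufficiency follows from Lemma~\ref{lem:regular}(a) and Theorem~\ref{thm:main}(a). Conversely, let $x$ be in $\Bk$. Then $k(x,x)\leq9/8$ by Lemma~\ref{lem:pick} and Theorem~\ref{thm:main}(b).

Let $f$ and $V$ be as in Lemma~\ref{lem:sarason}. For $0<\delta<1$, the positivity of $T_V+T_V^*$ gives $\|1-\delta V\|_{\Mk}^2\leq1+\delta^2\|V\|_{\Mk}^2$. Bohr's inequality for $1-\delta V$ therefore reads
\[1-\delta+\delta\sum_{\lambda\neq0}|\widehat V(\lambda)e_\lambda(x)|\leq1+O(\delta^2).\]
Letting $\delta\to0$, we see that the sum is at most $1$.

Fix $\lambda\neq0$ with $e_\lambda(x)\neq0$. For finitely supported families of scalars $c$ and $d$, put
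\[S(c,d)=\Big\langle\sum_jc_j\overline{e_\lambda(y_j)}k_{y_j},\sum_jd_jk_{y_j}\Big\rangle,\qquad N(c)=\Big\|\sum_jc_jk_{y_j}\Big\|.\]
When $N(c)=1$, we have $\widehat V(\lambda)=2b_\lambda S(c,c)$. When $N(c)=0$, we have $S(c,c)=0$. Hence $|S(c,c)|\leq LN(c)^2$ for all $c$, where $L=1/(2b_\lambda|e_\lambda(x)|)$. By polarization, $|S(c,d)|\leq2LN(c)N(d)$. Thus $k_y\mapsto\overline{e_\lambda(y)}k_y$ extends to a bounded operator, and its adjoint is multiplication by $e_\lambda$.
\end{proof}

To prove Theorem~\ref{thm:counter}, we need a complete Pick space with an orthogonal basis of unbounded monomials. We will assemble it from finite pieces.

A \emph{block} is a nonempty finite set equipped with a positive definite kernel of the form $R=t/(1-K)$, where $t>0$, $K\succeq0$, and $|K|<1$. Quotients and powers of kernels are taken pointwise, while $R^{-1}$ denotes the inverse matrix. Functions on a block have the inner product $\langle f,g\rangle=g^*R^{-1}f$. For a disjoint union $Y$ of blocks, we let $\langle f,g\rangle_Y$ be the sum of these inner products.

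Given a countable union $Y$ of blocks, let $X=Y\cup\{x_0\}$. Extend $R$ by $0$ to all pairs of points that do not lie in a common block, and set $k=1+R$. Then $k(\cdot,x_0)\equiv1$, and $\Hk$ is the orthogonal sum of the constants and the space of functions $f$ with $f(x_0)=0$ and $\|f\|_Y<\infty$. It is a complete Pick space, since $1-1/k$ vanishes off the blocks and on each block equals
\[\frac t{1+t-K}=\sum_{j=0}^\infty\frac{t\,K^j}{(1+t)^{j+1}}\succeq0.\]
The point of this construction is that monomials can be given arbitrary inner products.

\begin{lemma}\label{lem:gram}
Let $A$ be a finite set of nonzero multi-indices in $p$ variables, and let $\Gamma$ be a positive definite matrix indexed by $A$. There are a finite union of blocks $Y$ and a map $z\colon Y\to\mathbb C^p$ such that $\langle z^\alpha,z^\gamma\rangle_Y=\Gamma_{\alpha\gamma}$ for all $\alpha,\gamma$ in $A$.
\end{lemma}

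\begin{proof}
The matrices obtained in this way form a convex cone, since we can take disjoint unions and rescale the parameters $t$. A convex set in a finite-dimensional space contains the interior of its closure. It is therefore enough to show that the closure of the cone contains $(v_\alpha\overline{v_\gamma})_{\alpha,\gamma}$ for every nonzero $v$ in $\mathbb C^A$.

Monomials are linearly independent, so there are points $q_1,\dots,q_m$ in $\mathbb C^p$ and a vector $y$ in $\mathbb C^m$ such that $v_\alpha=\sum_j\overline{y_j}\,q_j^\alpha$ for all $\alpha$ in $A$. By including the origin among the $q_j$, we may assume that $\sum_jy_j=0$. After rescaling $v$, we may also assume that $y$ is a unit vector. On $Y=\{1,\dots,m\}$, set $z(j)=q_j$. For small $\delta>0$, put
\[K_\delta=\delta^2(I-yy^*)+\delta^3yy^*\qquad\text{and}\qquad R_\delta=\frac{\delta^{-3}}{1-K_\delta}.\]
The geometric series shows that $R_\delta\succeq\delta^{-3}K_\delta$. So $R_\delta$ is positive definite and
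\[R_\delta^{-1}\preceq\delta(I-yy^*)+yy^*.\]
The same series and $\sum_jy_j=0$ give $y^*R_\delta y=1+O(\delta)$. Hence
\[y^*R_\delta^{-1}y\geq\frac1{y^*R_\delta y}=1+O(\delta).\]
Every limit point $T$ of $R_\delta^{-1}$ as $\delta\to0$ thus satisfies $0\preceq T\preceq yy^*$ and $y^*Ty\geq1$. We conclude that $R_\delta^{-1}\to yy^*$, so that $\langle z^\alpha,z^\gamma\rangle_Y\to v_\alpha\overline{v_\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\Lambda$ be the semigroup of finitely supported multi-indices in the variables $z_1,z_2,\ldots$, and enumerate its nonzero elements. We construct increasing finite unions of blocks $Y_n$, functions $z_1,\dots,z_{p_n}$ on $Y_n$, and increasing finite sets $A_n$ of nonzero multi-indices in these variables. At each stage, $\{z^\alpha\}_{\alpha\in A_n}$ will be an orthogonal basis for the functions on $Y_n$. We start with a one-point block $Y_1$, the function $z_1=1$ on it, and the single monomial $z_1$.

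Suppose that stage $n$ is complete. Let $\nu$ be the first nonzero multi-index outside $A_n$ that involves only $z_1,\dots,z_{p_n}$. We enlarge $Y_n$ and extend these $p_n$ functions in three steps.
\begin{enumerate}
\item[(i)] Add a one-point block $\{\xi_n\}$ with $R=1/n$, and set $z_i(\xi_n)=0$.
\item[(ii)] Add a one-point block $\{\eta_n\}$ with $R=t_n$, and set $z_i(\eta_n)=n$.
\item[(iii)] Let $\Gamma^0$ be the Gram matrix on $Y_n\cup\{\xi_n,\eta_n\}$ of the monomials indexed by $A_n\cup\{\nu\}$. Let $D$ be diagonal, with $D_{\alpha\alpha}=(1+2^{-n})\|z^\alpha\|_{Y_n}^2$ for $\alpha$ in $A_n$. If $t_n$ is large enough, then the part of $D-\Gamma^0$ indexed by $A_n$ is positive definite. If $D_{\nu\nu}$ is then large enough, so is $D-\Gamma^0$. Add the blocks given by Lemma~\ref{lem:gram} for $\Gamma=D-\Gamma^0$.
\end{enumerate}
Call the resulting union $Y_{n+1}$. On it, the monomials indexed by $A_n\cup\{\nu\}$ have Gram matrix $D$. Complete them to an orthogonal basis, and name the added functions $z_{p_n+1},\dots,z_{p_{n+1}}$. At least one function is added, because $|Y_{n+1}|>|Y_n|+1$. Let $A_{n+1}$ index this basis. Since $p_n\to\infty$, every nonzero multi-index eventually belongs to $A_n$.

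Let $Y=\bigcup_nY_n$, form $X$ and $k$ as above, and set $z_i(x_0)=0$. By construction,
\[\langle z^\alpha,z^\gamma\rangle_Y=\theta_n\langle z^\alpha,z^\gamma\rangle_{Y_n}\quad\text{for }\alpha,\gamma\in A_n,\qquad\theta_n=\prod_{j\geq n}(1+2^{-j}).\]
So the monomials are nonzero and mutually orthogonal elements of $\Hk$. Let $f$ be a finitely supported function on $Y$, and take $n$ so large that $Y_n$ contains its support. There is $P$ in the span of $\{z^\alpha\}_{\alpha\in A_n}$ with $P=f$ on $Y_n$, and
\[\|P-f\|_Y^2=\|P\|_Y^2-\|P\|_{Y_n}^2=(\theta_n-1)\|f\|_Y^2.\]
Since $\theta_n\to1$, the functions $e_\alpha=z^\alpha$ with $\alpha$ in $\Lambda$ form an orthogonal basis of $\Hk$. Thus $\Hk$ is an admissible complete Pick space.

By (i), we have $k(\xi_n,\xi_n)=1+1/n$. By (ii), every $e_\alpha$ with $\alpha\neq0$ is unbounded, so it is not a multiplier. If $x\neq x_0$, then $k(x,x)>1$, and hence $e_\alpha(x)\neq0$ for some $\alpha\neq0$. Theorem~\ref{thm:cnp} now gives $\Bk=\{x_0\}$.
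\end{proof}

\section{The Drury--Arveson space}\label{sec:da}
In $H^2_d$, the function $\psi_x$ of Lemma~\ref{lem:pick} is linear. We will perturb it by a purely imaginary multiple of a function vanishing at $x$. This lowers the value at $x$ but raises the majorant above that value, and both effects are of second order. The gain exceeds the loss exactly when $a<r$.

\begin{proof}[Proof of Theorem~\ref{thm:da}]
Majorants depend only on the moduli of the coordinates, so we may assume that the coordinates of $x$ are nonnegative. Choose a real unit vector $y$ that is orthogonal to $x$ and supported on two nonzero coordinates of $x$. Fix $0<a<r$ and set
\[u(z)=\frac{\langle z,x\rangle}r,\qquad v(z)=\langle z,y\rangle,\qquad\omega=\frac{\sqrt{1-a^2}\,v}{1-au}.\]
We have $(1-u\overline u-v\overline v)k\succeq0$, which means that $\|uf+vg\|^2\leq\|f\|^2+\|g\|^2$ for all $f$ and $g$ in $H^2_d$. With $\phi=(a-u)/(1-au)$, a computation gives
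\[1-\phi\overline\phi-\omega\overline\omega=\frac{(1-a^2)(1-u\overline u-v\overline v)}{(1-au)(1-a\overline u)}\]
as kernels, so $\omega$ is contractive. It follows that
\[\psi_t\coloneqq\sqrt{1-t^2}\,u+it\,v\omega\]
is in $\mathcal S$ for $0\leq t\leq1$. Put $g_t=\psi_t/(1-a\psi_t)$. By \eqref{eq:mobius}, it suffices to show that $Mg_t(x)>r/(1-ar)$ for small $t>0$.

Since $u(x)=r$ and $v(x)=0$, the number $g_t(x)$ is real, and
\begin{equation}\label{eq:loss}
g_t(x)=\frac r{1-ar}-\frac{t^2}2\,\frac r{(1-ar)^2}+O(t^4).
\end{equation}
In the multiplier norm, we have $g_t=g_0+ith+O(t^2)$, where
\[g_0=\frac u{1-au}\qquad\text{and}\qquad h=\frac{\sqrt{1-a^2}\,v^2}{(1-au)^3}.\]
For $|\gamma|=n\geq1$, we have $b_\gamma=n!/\gamma!$ and $\widehat{g_0}(\gamma)=a^{n-1}r^{-n}b_\gamma x^\gamma$. The coefficients of $h$ are real, and they vanish when $x^\gamma=0$. Now
\[Mg_t(x)-g_t(x)=\sum_{\gamma\neq0,\ x^\gamma>0}\big(|\widehat{g_t}(\gamma)|-\mre\widehat{g_t}(\gamma)\big)x^\gamma\]
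is a sum of nonnegative terms. We apply the identity $|c|-\mre c=(\mim c)^2/(|c|+\mre c)$ and Fatou's lemma to get
\[\liminf_{t\to0}\frac{Mg_t(x)-g_t(x)}{t^2}\geq\frac12\sum_{\gamma\neq0,\ x^\gamma>0}\frac{\widehat h(\gamma)^2x^\gamma}{\widehat{g_0}(\gamma)}=\frac12\sum_{n=2}^\infty\frac{r^n}{a^{n-1}}\|h_n\|^2.\]
Here $h_n=\sqrt{1-a^2}\binom n2a^{n-2}v^2u^{n-2}$ is the homogeneous part of $h$ of degree $n$. The unitary invariance of the norm gives $\|v^2u^{n-2}\|^2=1/\binom n2$, so
\[\sum_{n=2}^\infty\frac{r^n}{a^{n-1}}\|h_n\|^2=\frac{1-a^2}{a^3}\sum_{n=2}^\infty\binom n2(ar)^n=\frac{(1-a^2)r^2}{a(1-ar)^3}.\]
Combining this with \eqref{eq:loss}, we obtain
\[\liminf_{t\to0}\frac1{t^2}\Big(Mg_t(x)-\frac r{1-ar}\Big)\geq\frac{r(r-a)}{2a(1-ar)^3}>0,\]
which proves the first assertion.

If $r\leq1/\sqrt2$, then $m_k(x)=\Omega(r)$ by Theorem~\ref{thm:bombieri}(b). If $r>1/\sqrt2$, then the maximizer in \eqref{eq:astar} satisfies $0<a_*<r$. The first assertion then gives $m_k(x)>\Omega(r,a_*)=\Omega(r)$.
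\end{proof}

\end{document}
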